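\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\B}[2]{\mathcal{C}_{#1}^{#2}}
\newcommand{\BB}[2]{\widehat{\mathcal{C}}_{#1}^{#2}}

\begin{document}

\title{A Short Proof of the Relative Tur\'an Theorem\\ for Berge Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spiro and Verstra\"ete showed that, if suitably dense $r$-uniform hypergraphs of girth greater than $\ell$ exist, then every $r$-uniform hypergraph $H$ of maximum degree $\Delta$ has a subgraph with at least
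\[\Delta^{-1+\frac{1}{(r-1)\floor{\ell/2}}-o(1)}\cdot e(H)\]
edges in which every Berge cycle of length at most $\ell$ is a sunflower. We prove this using one random coloring and a union bound, with no induction, no concentration inequality, and no division into cases according to codegrees. The argument loses only a constant factor, and so it also removes the $o(1)$ terms from their bounds for 3-uniform Berge 4-cycles and 5-cycles.
\end{abstract}

\section{Introduction}
Given an $r$-uniform hypergraph (or \emph{$r$-graph}) $H$ and a family $\mathcal{F}$ of $r$-graphs, the \emph{relative Tur\'an number} $\ex(H,\mathcal{F})$ is the largest size of a subgraph of the \emph{host} $H$ containing no member of $\mathcal{F}$. The complete host $K_n^r$ gives the classical \emph{Tur\'an number} $\ex(n,\mathcal{F})$. Lower bounds valid for all hosts of a given size or maximum degree go back to Foucaud, Krivelevich, and Perarnau~\cite{FKP} and Perarnau and Reed~\cite{PR} for graphs, and were developed for hypergraphs by Spiro and Verstra\"ete~\cite{SV,SV-K22}.

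This paper concerns Berge cycles. For $k\ge 2$, distinct edges $e_1,\ldots,e_k$ form a \emph{Berge $k$-cycle} if there are distinct \emph{core vertices} $v_1,\ldots,v_k$ with $v_i,v_{i+1}\in e_i$ for all $i$, the indices being taken mod $k$. Write $\B{k}{r}$ for the family of $r$-uniform Berge $k$-cycles, and $\B{[\ell]}{r}=\B{2}{r}\cup\cdots\cup\B{\ell}{r}$. A $\B{2}{r}$-free $r$-graph is called \emph{linear}. Spiro and Verstra\"ete~\cite{SV-Girth} conjectured that
\begin{equation}\label{eq:girth}
\ex(n,\B{[\ell]}{r})\ge n^{1+\frac{1}{\floor{\ell/2}}-o(1)}.\tag{$*$}
\end{equation}
This is known for $\ell=3$ and every $r$ by Ruzsa and Szemer\'edi~\cite{RS} and Erd\H{o}s, Frankl, and R\"odl~\cite{EFR}. For $\ell=4$ it was proved by Lazebnik and Verstra\"ete~\cite{LV} when $r=3$, and by Haymaker, Tait, and Timmons~\cite{HTT} when $r\in\{4,5,6\}$.

A \emph{sunflower} is a hypergraph in which all pairs of distinct edges have the same intersection, called its \emph{kernel}. Let $\BB{[\ell]}{r}$ be the family obtained from $\B{[\ell]}{r}$ by removing the sunflowers. The main theorem of \cite{SV} is as follows. Here and below, $\ell$ and $r$ are fixed and $\Delta\to\infty$.

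\begin{thm}[Spiro and Verstra\"ete~\cite{SV}]\label{thm:SV}
Suppose that $\ell,r\ge 3$ satisfy \eqref{eq:girth}. Then every $r$-graph $H$ of maximum degree at most $\Delta$ has
\[\ex(H,\BB{[\ell]}{r})\ge \Delta^{-1+\frac{1}{(r-1)\floor{\ell/2}}-o(1)}\cdot e(H).\]
The complete $r$-graph on $\floor{\Delta^{1/(r-1)}}$ vertices shows that the exponent is best possible up to the $o(1)$ term.
\end{thm}

The proof in \cite{SV}, which is the only earlier one we know of, is an induction on $r$ that treats hosts with small and large codegrees separately. The large codegree case needs a dyadic decomposition, a Chernoff bound, and a case analysis of how Berge cycles and an auxiliary family of near-sunflowers behave under contraction. We treat all hosts at once, and obtain the following unconditional result, from which Theorem~\ref{thm:SV} follows by substitution. Throughout we set
\[\ep=\frac{1}{r2^{r+1}},\qquad c_r=\frac{\ep^r}{2}.\]

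\begin{thm}\label{thm:main}
Let $\ell,r\ge 3$, and let $t,n$ be positive integers.
\begin{itemize}
\item[$(1)$] Every $r$-graph $H$ of maximum degree at most $t^{r-1}$ has
\[\ex(H,\BB{[\ell]}{r})\ge c_r\cdot \ex(t,\B{[\ell]}{r})\,t^{-r}\cdot e(H).\]
\item[$(2)$] We have $\ex(n,\BB{[\ell]}{r})\le n^{1+\frac{1}{\floor{\ell/2}}}+n$.
\end{itemize}
\end{thm}

Part (2) gives the tightness statement. We include its proof because the bound of Gy\H{o}ri and Lemons~\cite{GL} for $\ex(n,\B{\ell}{r})$ forbids sunflowers as well, and so does not apply directly when $r>\ell$.

The same construction gives the next result, which appears in \cite{SV} with $\Delta^{-3/4-o(1)}$ in place of $\Omega(\Delta^{-3/4})$.

\begin{cor}\label{cor:45}
Every 3-graph $H$ of maximum degree at most $\Delta$ has
\[\ex(H,\B{4}{3})=\Omega(\Delta^{-3/4})\cdot e(H),\qquad \ex(H,\B{5}{3})=\Omega(\Delta^{-3/4})\cdot e(H).\]
\end{cor}

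\subsection{Organization and Notation}
We start from the random homomorphism method of \cite{FKP,PR,SV-K22}: color the vertices of $H$ with the vertices of a dense hypergraph $J$ of large girth, and keep those edges which land on an edge of $J$ without colliding with a neighbor. This fails when codegrees are large. The remedy in \cite{SV} is to sample sets of large codegree, with probability roughly proportional to their codegree, and contract them. We use both ideas, but carry them out together by coloring \emph{sets} of vertices. The new step is that each edge is split in advance into the blocks which are most likely to all receive prescribed colors. This extremal choice is exactly what is needed to bound the number of collisions.

The choice is similar in spirit to the passage to a spread link in the work of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ} on sunflowers. Other ways of grouping vertices or edges according to codegrees appear in work on hypergraph matchings and edge-colorings~\cite{CCHMP,QLS}.

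Section~\ref{sec:hosts} contains the construction. Theorems~\ref{thm:SV} and~\ref{thm:main} are deduced in Section~\ref{sec:main}, and their proofs rely on no outside results. Corollary~\ref{cor:45} is proved in Section~\ref{sec:45}, and we close with some remarks in Section~\ref{sec:concluding}.

We write $d(S)$ for the number of edges of $H$ containing the set $S$. The \emph{incidence graph} $I(J)$ of a hypergraph $J$ is the bipartite graph joining each edge of $J$ to its vertices, so that Berge $k$-cycles in $J$ correspond to $2k$-cycles in $I(J)$. A graph homomorphism is \emph{locally injective} if it is injective on the neighborhood of every vertex.

A \emph{splitting} of $H$ assigns to each edge $e$ a partition $\pi(e)$ of $e$ into at least two non-empty sets, called the \emph{blocks} of $e$. Given a splitting, a subgraph $H'\sub H$ is \emph{consistent} if any two blocks of edges of $H'$ are equal or disjoint. In this case $\Gamma(H')$ denotes the bipartite graph joining each edge of $H'$ to its blocks. This is the incidence graph of the hypergraph obtained from $H'$ by shrinking every block to a point.

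\section{Hosts with Arbitrary Codegrees}\label{sec:hosts}
All of our lower bounds come from the following proposition.

\begin{prop}\label{prop:color}
Every $r$-graph $H$ of maximum degree at most $t^{r-1}$ has a splitting with the following property. For each linear $r$-graph $J$ on $\{1,\ldots,t\}$, there is a random subgraph $H'\sub H$ such that
\begin{itemize}
\item[$(1)$] $H'$ is always consistent, and $\Gamma(H')$ has a locally injective homomorphism to $I(J)$;
\item[$(2)$] $\Pr[e\in E(H')]\ge c_r\, e(J)t^{-r}$ for every $e\in E(H)$.
\end{itemize}
\end{prop}

\begin{proof}
\textit{The splitting.} Give each non-empty set $B$ which lies in an edge of $H$ the weight
\[w(B)=\begin{cases}\ep/t & \text{if } |B|=1,\\ \ep\, d(B)/t^{r} & \text{if } |B|\ge 2.\end{cases}\]
By the degree condition, $w(B)\ge \ep\, d(B)/t^r>0$ in both cases. An edge through a vertex $v$ has $2^{r-1}-1$ subsets of size at least two containing $v$, so
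\begin{equation}\label{eq:load}
\sum_{B\ni v} t\,w(B)\le \ep+(2^{r-1}-1)\ep=\frac{1}{4r}.
\end{equation}

For each edge $e$, let $\pi(e)$ be a partition of $e$ into at least two blocks which maximizes
\[W(e):=\prod_{B\in \pi(e)}w(B),\]
and fix an ordering of its blocks. Comparing with the partition into singletons gives $W(e)\ge p:=(\ep/t)^r$. If a non-empty proper subset $S$ of $e$ is a union of blocks of $e$, then merging these blocks cannot increase the product, and hence
\begin{equation}\label{eq:merge}
\prod_{B\in\pi(e),\ B\sub S}w(B)\ge w(S)\ge \frac{\ep\, d(S)}{t^r}.
\end{equation}

\medskip\noindent\textit{The random subgraph.} Make all of the following choices independently. Each weighted set $B$ receives each color in $\{1,\ldots,t\}$ with probability $w(B)$, and stays uncolored with the remaining probability $1-t\,w(B)$, which is positive by \eqref{eq:load}. Each edge $e$ is made \emph{active} with probability $p/W(e)\le 1$.

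For $e\in E(H)$ and $h\in E(J)$, let $A(e,h)$ be the event that $e$ is active and that, for each $i\le|\pi(e)|$, the $i$th block of $e$ is colored with the $i$th smallest vertex of $h$. Thus $\Pr[A(e,h)]=p$. Since $e$ has at least two blocks and $J$ is linear, $A(e,h)$ occurs for at most one $h$. When it does, we put $e$ in $H'$ with \emph{label} $h$, provided that
\begin{itemize}
\item[(a)] every colored set meeting $e$ is a block of $e$, and
\item[(b)] $A(f,h)$ does not occur for any edge $f\ne e$ which meets $e$.
\end{itemize}
All blocks of edges of $H'$ are colored, so $H'$ is consistent by (a). Sending each block to its color and each edge to its label is a homomorphism from $\Gamma(H')$ to $I(J)$. The blocks of an edge have distinct colors, and by (b) the edges sharing a block have distinct labels. This proves (1).

\medskip\noindent\textit{The union bound.} Fix $e$ and $h$, and condition on $A(e,h)$. This does not affect the colors of sets other than the blocks of $e$. Summing \eqref{eq:load} over $v\in e$ therefore shows that (a) fails with probability at most $1/4$.

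Call an edge $f\ne e$ a \emph{rival} if it meets $e$ and each of its blocks is either a block of $e$ or disjoint from $e$. If (a) holds and (b) fails because of $f$, then all blocks of $f$ are colored, so $f$ is a rival. For a rival $f$, the set $S=e\cap f$ is a non-empty proper subset of $f$ and a union of blocks of $f$. The activation of $f$ and the colors of its other blocks are unaffected by the conditioning. Applying \eqref{eq:merge} to $f$, we get
\[\Pr[A(f,h)\mid A(e,h)]\le \frac{p}{W(f)}\prod_{B\in \pi(f),\ B\not\sub S}w(B)=\frac{p}{\prod_{B\in\pi(f),\ B\sub S}w(B)}\le \frac{\ep^{r-1}}{d(S)}.\]
There are at most $2^r$ choices for $S$, and each arises from at most $d(S)$ rivals. So (a) holds and (b) fails with probability at most $2^r\ep^{r-1}\le 1/4$.

It follows that $e$ enters $H'$ with label $h$ with unconditional probability at least $p/2=c_rt^{-r}$. Summing over $h\in E(J)$ proves (2).
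\end{proof}

To apply the proposition we need to pass from cycles in $I(J)$ to Berge cycles in $H'$.

\begin{lem}\label{lem:cycles}
Let $\ell\ge 2$, and let $H'$ be a consistent subgraph of $H$.
\begin{itemize}
\item[$(1)$] If $J$ is $\B{[\ell]}{r}$-free and $\Gamma(H')$ has a locally injective homomorphism to $I(J)$, then $\Gamma(H')$ has no cycle of length at most $2\ell$.
\item[$(2)$] If $\Gamma(H')$ has no cycle of length at most $2\ell$, then $H'$ is $\BB{[\ell]}{r}$-free.
\end{itemize}
\end{lem}

\begin{proof}
For (1), a locally injective homomorphism sends a cycle to a closed walk of the same length which is non-backtracking, that is, never immediately reverses a step. Such a walk contains a cycle, and $I(J)$ has no cycle of length at most $2\ell$.

For (2), let $e_1,\ldots,e_k$ be a Berge cycle in $H'$ with $k\le \ell$ and core vertices $v_1,\ldots,v_k$. Let $B_i$ be the unique block in $\Gamma(H')$ containing $v_i$. Then $B_1,e_1,B_2,\ldots,B_k,e_k,B_1$ is a closed walk in $\Gamma(H')$ which visits each $e_i$ once. If $B_i\ne B_{i+1}$, then the rest of the walk contains a path from $B_{i+1}$ to $B_i$ avoiding $e_i$, and adding $e_i$ gives a cycle of length at most $2k$. Hence all the $B_i$ equal a single block $K$. If two of the edges shared a vertex outside $K$, they would share a second block, giving a 4-cycle in $\Gamma(H')$. So $e_1,\ldots,e_k$ form a sunflower with kernel $K$.
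\end{proof}

\section{Proofs of Theorems~\ref{thm:SV} and~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), apply Proposition~\ref{prop:color} with $J$ a largest $\B{[\ell]}{r}$-free $r$-graph on $t$ vertices, which in particular is linear. By Lemma~\ref{lem:cycles} the subgraph $H'$ is always $\BB{[\ell]}{r}$-free, and its expected number of edges is at least $c_r\,\ex(t,\B{[\ell]}{r})t^{-r}\cdot e(H)$.

For (2), we reduce to graphs by choosing a pair from each edge, a standard device for Berge cycles (compare Gy\H{o}ri~\cite{G}). Let $F$ be a $\BB{[\ell]}{r}$-free $r$-graph on $n$ vertices. We claim that every edge $e$ of $F$ contains a \emph{private} pair, meaning one that lies in no other edge. Take distinct $x,y\in e$. If $\{x,y\}$ lies in another edge $f$, pick $z\in e\setminus f$. Were $\{x,z\}$ to lie in an edge $g\ne e$, the edges $f,e,g$ would form a Berge 3-cycle with core vertices $x,y,z$. This cycle is not a sunflower, as $z$ lies in exactly two of its edges. Thus $\{x,z\}$ is private, proving the claim.

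Choosing one private pair from each edge gives a graph $G$ with $e(G)=e(F)$. A cycle in $G$ of length between $3$ and $\ell$ yields a Berge cycle in $F$ with the same core vertices. This must be a sunflower, so its core vertices all lie in its kernel, which contradicts the pairs being private. Hence $G$ has no cycle of length at most $\ell$.

It remains to recall the Moore bound. Let $k=\floor{\ell/2}$. If $e(G)>n^{1+1/k}+n$, then $G$ has a subgraph of minimum degree greater than $n^{1/k}+1$. From any vertex of this subgraph there are more than $n$ non-backtracking walks of length $k$. Two of them have the same endpoint, and their union contains a cycle of length at most $2k\le\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SV}]
Let $k=\floor{\ell/2}$ and $t=\lceil\Delta^{1/(r-1)}\rceil$. By Theorem~\ref{thm:main}(1) and \eqref{eq:girth},
\[\ex(H,\BB{[\ell]}{r})\ge t^{1-r+\frac1k-o(1)}\cdot e(H)=\Delta^{-1+\frac{1}{(r-1)k}-o(1)}\cdot e(H).\]
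For $n=\floor{\Delta^{1/(r-1)}}$, the host $K_n^r$ has maximum degree at most $\Delta$ and $\Theta(n^r)$ edges. Theorem~\ref{thm:main}(2) gives
\[\ex(K_n^r,\BB{[\ell]}{r})=O\big(n^{1+\frac1k}\big)=O\big(\Delta^{-1+\frac{1}{(r-1)k}}\big)\cdot e(K_n^r).\qedhere\]
\end{proof}

\section{Proof of Corollary~\ref{cor:45}}\label{sec:45}
Let $t=\lceil \Delta^{1/2}\rceil$. We use two known 3-graphs on $t$ vertices, each with $\Omega(t^{3/2})$ edges: a $\B{[4]}{3}$-free 3-graph $J_1$ due to Lazebnik and Verstra\"ete~\cite{LV}, and a linear $\B{5}{3}$-free 3-graph $J_2$ due to Ergemlidze, Gy\H{o}ri, and Methuku~\cite{EGM}. No member of $\B{4}{3}\cup\B{5}{3}$ is a sunflower, since its kernel would contain at least four core vertices. The bound for $\B{4}{3}$ is therefore immediate from Theorem~\ref{thm:main}(1) and the existence of $J_1$.

For $\B{5}{3}$, take the splitting given by Proposition~\ref{prop:color}. For some $s\in\{2,3\}$, at least half of the edges of $H$ have exactly $s$ blocks. Apply the proposition with $J=J_{s-1}$, and let $H''$ consist of the edges of $H'$ with $s$ blocks. The expected size of $H''$ is $\Omega(t^{-3/2})\cdot e(H)=\Omega(\Delta^{-3/4})\cdot e(H)$, so it suffices to show that $H''$ is $\B{5}{3}$-free.

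If $s=2$, then $\Gamma(H'')$ has no cycle of length at most 8 by Lemma~\ref{lem:cycles}(1). Along any cycle of $\Gamma(H'')$ the blocks alternate between sizes 1 and 2, so there is no 10-cycle either. Now apply Lemma~\ref{lem:cycles}(2) with $\ell=5$.

If $s=3$, then all blocks of $H''$ are singletons, so a Berge 5-cycle in $H''$ gives a 10-cycle in $\Gamma(H'')$. Its image in $I(J_2)$ is a non-backtracking closed walk of length 10. As $I(J_2)$ has no 10-cycle, this walk repeats a vertex, and so it has a closed subwalk of length at most 5. That subwalk contains a cycle, which is impossible because $I(J_2)$ is bipartite and has no 4-cycle. \qed

\section{Concluding Remarks}\label{sec:concluding}

$\bullet$ Proposition~\ref{prop:color} bounds the survival probability of each individual edge. Consequently Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:45} remain true when the edges of $H$ carry arbitrary non-negative weights and the size of a subgraph is its total weight, with degrees still counted without weights.

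$\bullet$ The subgraph found in Theorem~\ref{thm:main}(1) has a simple structure. It arises from a hypergraph of girth greater than $\ell$, with edges of sizes between 2 and $r$, by replacing the vertices with disjoint non-empty sets.

$\bullet$ Theorem~\ref{thm:main}(1) does not depend on \eqref{eq:girth}. Any lower bound $\ex(n,\B{[\ell]}{r})=\Omega(n^{1+\alpha})$ gives $\ex(H,\BB{[\ell]}{r})=\Omega(\Delta^{-1+\alpha/(r-1)})\cdot e(H)$ for all hosts of maximum degree at most $\Delta$. We have not considered the separate results of \cite{SV} on loose cycles and on individual Berge 4-cycles.

\end{document}
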